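\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Cycle packings and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
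How many vertex-disjoint cycles does a sparse random graph on $n$ vertices contain? The order $n/\log n$ is classical, but the constant seems to have been unknown even for the random cubic graph.

We show that the answer is $(1+o(1))\log Z/\log n$, where $Z$ is the number of $2$-regular subgraphs. This holds for every degree sequence with minimum degree at least $3$ and bounded third moment, and for $\cG(n,c/n)$ with $c>1$. For cubic graphs it gives $n/(2\log_2 n)$. For such degree sequences the same quantity is the asymptotic number of prescribed pairs of vertices that can be joined by disjoint paths, and it is the sharp bound on the cyclomatic number below which any given graph of moderate order is a minor. A version with prescribed lengths locates the threshold for covering all but $o(n)$ vertices by disjoint $k$-cycles. This extends the cycle factor threshold of Kahn, Lubetzky and Wormald, in asymptotic form, to irregular graphs.

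The proof applies the second moment method to a small set of reserved edges only, and uses no property of the family of $2$-regular subgraphs beyond its size.
\end{abstract}
\maketitle

\section{Introduction}

A cycle packing in a graph is a family of vertex-disjoint cycles. In a sparse random graph on $n$ vertices few vertices lie on cycles much shorter than $\log n$, so a packing has $O(n/\log n)$ members. The Erd\H{o}s--P\'osa theorem~\cite{EP} shows that this order is attained. We are concerned with the constant.
\begin{quote}
\emph{(Cycle packings.)} What is the largest number of disjoint cycles in a sparse random graph? How many vertices can be covered by disjoint cycles of a given length $k$?
\end{quote}
The one sharp answer we know of is due to Kahn, Lubetzky and Wormald~\cite{KLW}. They proved that a random cubic graph can be partitioned into $k$-cycles with high probability (w.h.p.) once $k\mid n$ and $k\ge\kappa_0\log_2(2n/e)$, where $\kappa_0=[1-\frac12\log_23]^{-1}$, and that this is best possible. They also state that their argument carries over to $d$-regular graphs. It rests on the small subgraph conditioning method of Robinson and Wormald~\cite{RW}, which, as they note, already breaks down for a graph with equally many vertices of degrees $3$ and $4$. For irregular graphs even a single spanning cycle has called for quite different methods; see~\cite{An,AF,Jo}. Nor does their threshold answer the first question: we will see that an optimal packing in the random cubic graph has about $2.4$ times as many cycles as a factor at the threshold.

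The order $n/\log n$ governs two other well-studied problems.
\begin{quote}
\emph{(Disjoint paths and minors.)} How many prescribed pairs of vertices can be joined by disjoint paths? How complex can a prescribed graph be and still appear as a minor?
\end{quote}
Work on the first goes back to Peleg and Upfal~\cite{PU}. For random graphs, bounds that are optimal up to a constant factor were obtained by Broder, Frieze, Suen and Upfal~\cite{BFSU} and, for edge-disjoint paths in regular graphs, by Frieze and Zhao~\cite{FZ}. As for the second, following Kleinberg and Rubinfeld~\cite{KR} it was shown by Krivelevich and Nenadov (see~\cite{Kr}) and by Chuzhoy and Nimavat~\cite{CN} that a bounded-degree expander contains every graph with $cn/\log n$ vertices and edges as a minor. To our knowledge no sharp constant was known in either problem.

Our main result says that one parameter answers all of these questions. We consider degree sequences $(d_v)_{v\in[n]}$ satisfying
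\begin{equation}\label{eq-deg}
\min_v d_v\ge3,\qquad \sum_v d_v^3\le C_0n
\end{equation}
for a fixed $C_0$. Let $Z_r(G)$ be the number of $2$-regular subgraphs of $G$ with $r$ vertices, and set
\[ Z(G)=\sum_{r\ge0}Z_r(G),\qquad t^*=t^*(G)=\frac{\log Z(G)}{\log n}\,. \]
The cyclomatic number of a graph is the number of edges outside a spanning forest.

\begin{maintheorem}\label{thm-main}
Let $G$ be a uniformly random graph with a degree sequence satisfying~\eqref{eq-deg}, and fix $\epsilon>0$. Then w.h.p.\ $t^*\asymp n/\log n$, and the following hold.
\begin{enumerate}[(a)]
\item W.h.p.\ the maximum number of disjoint cycles in $G$ is $(1+o(1))t^*$.
\item Given $t$ disjoint pairs of vertices, w.h.p.\ the maximum number of them that can be joined by disjoint paths is $\min\{t,t^*\}+o(n/\log n)$.
\item There is $\delta>0$ such that, for any given graph $\Gamma$ with at most $\delta n$ vertices and cyclomatic number $t$, w.h.p.\ either $t>(1-\epsilon)t^*$ or $\Gamma$ is a minor of $G$.
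\item W.h.p., for every $t\ge(1+\epsilon)t^*$, only an exponentially small fraction of the cubic graphs on $2t$ labelled vertices are minors of $G$.
\end{enumerate}
\end{maintheorem}

Thus $G$ has an entropy budget of $\log Z(G)$, each independent cycle costs $\log n$, and the whole budget can be spent. Parts (a) and (d) each show that (c) is sharp. The same accounting holds when the cycle length is prescribed.

\begin{maintheorem}\label{thm-k}
Let $G$ be as above, fix $\epsilon>0$, and let $k=O(\log n)$. W.h.p.\ the following hold for all $r$ and $t$.
\begin{enumerate}[(a)]
\item If $Z_r(G)\ge n^{r/k}e^{\epsilon n}$, then $G$ has at least $(r-\epsilon n)/k$ disjoint $k$-cycles.
\item If $G$ has $t$ disjoint $k$-cycles, then $Z_r(G)\ge n^te^{-\epsilon n}$ for some $r$ with $|r-tk|\le\epsilon n$.
\end{enumerate}
\end{maintheorem}

For regular graphs everything is explicit. The relevant entropy, familiar from~\cite{Ga,MM}, is
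\[ s_d(\alpha)=\alpha\log(d-1)-(1-\alpha)\log(1-\alpha)+\Big(\frac d2-\alpha\Big)\log\Big(1-\frac{2\alpha}d\Big),\qquad 0\le\alpha\le1. \]

\begin{maincoro}\label{cor-reg}
For fixed $d\ge3$, a random $d$-regular graph w.h.p.\ has
\[ t^*=\Big(\log(d+1)-\frac d2\log\frac{d+1}{d-1}+o(1)\Big)\frac n{\log n}\,. \]
If $k\sim\kappa\log n$ with $\kappa>0$ fixed, then w.h.p.\ the largest number of vertices covered by disjoint $k$-cycles is $(\alpha+o(1))n$, where $\alpha$ is the largest solution of $s_d(\alpha)\ge\alpha/\kappa$ in $[0,1]$.
\end{maincoro}

\begin{example*}[cubic graphs]
The $2$-regular subgraphs of a connected cubic graph form its cycle space, so $Z=2^{n/2+1}$ and $t^*\sim n/(2\log_2n)$. This many disjoint cycles can be found with $k\sim\frac32\log_2n$, and they cover three quarters of the vertices. The covered fraction reaches $1$ at $k\sim\log n/s_3(1)=\kappa_0\log_2n$, the threshold of~\cite{KLW}.
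\end{example*}

For irregular graphs the corresponding threshold is given by the cavity method. Suppose that the empirical degree distribution converges, so that $G$ converges locally to a Galton--Watson tree. A theorem of Salez~\cite[Theorem~1]{Sa} then says that $n^{-1}\log\sum_F\lambda^{|F|}$, summed over the edge sets $F$ of maximum degree at most $2$, converges in probability to a limit $f(\lambda)$ for each $\lambda>0$. The limit depends only on the tree, and is expressed there through the cavity equations. Put $s=\lim_{\lambda\to\infty}(f(\lambda)-\log\lambda)\in[-\infty,\infty)$.

\begin{maincoro}\label{cor-irr}
In this setting let $k\sim\kappa\log n$ with $\kappa>0$ fixed. If $\kappa s>1$, then w.h.p.\ all but $o(n)$ vertices of $G$ can be covered by disjoint $k$-cycles. If $\kappa s<1$, then w.h.p.\ every family of disjoint $k$-cycles misses $\Omega(n)$ vertices.
\end{maincoro}

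\begin{remark*}
In one respect this falls short of~\cite{KLW}: we do not cover the last $o(n)$ vertices. Whether $\kappa s>1$ and $k\mid n$ give a genuine $k$-cycle factor, under a suitable condition guaranteeing a $2$-factor, is left open. Also, Theorem~\ref{thm-main}(c) concerns one given graph $\Gamma$, not all of them at once.
\end{remark*}

In an irregular graph one cannot expect $Z(G)$ to be close to its mean, even on the exponential scale, so a second moment computation over the whole graph is not available. We instead reveal all but a small fraction of the edges, cut the $2$-regular subgraphs of the revealed part into paths of logarithmic length, and try to reassemble these paths using the unrevealed edges. After a pigeonhole step the subgraphs become a large family of permutations, about which we know almost nothing else. The central estimate, Theorem~\ref{thm-overlap}, bounds the overlap of two random reassemblies for an arbitrary such family. It combines a pointwise form of Shearer's entropy inequality~\cite{CGFS} with an encoding argument. To pass from small overlap to existence we use planting, in the way Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} used it to reprove the spread lemma of~\cite{ALWZ,FKNP}.

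\subsection{Applications for the Erd\H{o}s--R\'enyi random graph}
Cycles and minors are insensitive to pendant trees and to subdivision, so our results pass to $\cG(n,p)$ through its kernel.

\begin{maincoro}\label{cor-gnp}
For fixed $c>1$, parts (a), (c) and (d) of Theorem~\ref{thm-main} hold for $G\sim\cG(n,c/n)$.
\end{maincoro}

\subsection{Notation and organization}
Logarithms without a subscript are natural, and ``disjoint'' means vertex-disjoint. We write $\vol(U)=\sum_{v\in U}d_v$, and $N(A)$ for the set of all neighbours of vertices in $A$.

The overlap estimate is proved in~\S\ref{sec-overlap}. In~\S\ref{sec-framework} we show that $Z(G)$ is robust under edge deletions and derive the upper bounds. The lower bounds all come from a linking theorem, proved in~\S\ref{sec-link}. It is applied to cycles and paths in~\S\ref{sec-cycles} and to minors in~\S\ref{sec-minors}.

\section{Overlaps of routings}\label{sec-overlap}

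Let $j>4$ and $t\ge1$ be integers, $m=jt$ and $J=j+1$, and let $n$ be large with $n/\log^2n\le m\le n$. Take two copies of $[m+t]$, whose elements are called \emph{heads} and \emph{tails}. Heads in $[m]$ are \emph{blocks}, and the other heads are \emph{terminals}. We regard a permutation $\pi$ of $[m]$ as a bijection from heads to tails that fixes $m+1,\ldots,m+t$.

A \emph{link} is a pair $(x,y)$ consisting of a tail $x$ and a head $y$. Sets of links are always assumed to have distinct tails and distinct heads. A \emph{$\pi$-cycle} is a cyclic sequence of links $(x_i,y_i)$ with $\pi(y_i)=x_{i+1}$. A \emph{routing} for $\pi$ is a union of $t$ disjoint $\pi$-cycles, each with $J$ links and exactly one terminal. It amounts to arranging the blocks in $t$ lists of length $j$, one list for each terminal, so there are $m!$ routings.

\begin{lemma}\label{lem-routing}
Let $T$ be a set of $u$ links containing exactly $c$ $\pi$-cycles, and let $\tau$ be a uniform routing for $\pi$. Then $\P(T\subset\tau)\le e^{2u}m^{c-u}$.
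\end{lemma}
\begin{proof}
View $T$ as a graph on the heads, in which $(x,y)$ joins $\pi^{-1}(x)$ to $y$. Suppose that its edges touch $b\le2u$ blocks and form $g$ components without a terminal. If $T$ lies in some routing, then each component has at most one terminal and each cycle has one, so $u=b-g+c$. The positions of the $b$ blocks in the lists are determined by the position of one block from each of the $g$ components. Hence the probability is at most $m^g(m-b)!/m!\le e^bm^{g-b}$.
\end{proof}

Let $\Pi$ be any nonempty set of permutations of $[m]$. For $\pi\in\Pi$ and $a\in[m]$, let $p_a(\pi)$ be the probability that a uniform member of $\Pi$ agrees with $\pi$ at $a$, given that it agrees with $\pi$ on $[a-1]$. Define the \emph{information} $I_a(\pi)=-\log p_a(\pi)$. Then
\begin{equation}\label{eq-chain}
I_a(\pi)\ge0,\qquad\sum_{a\in[m]}I_a(\pi)=\log|\Pi|.
\end{equation}
Call a $\pi$-cycle with $j$ blocks and one terminal \emph{heavy} if any $j-4$ of its blocks have total information at least $\log n$.

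\begin{theorem}\label{thm-overlap}
Let $\pi,\pi'$ be independent uniform members of $\Pi$, and let $\tau$ be a uniform routing for $\pi$. Call $T\subset\tau$ admissible if its links lie on heavy cycles of $\tau$ and each of its $\pi'$-cycles has $J$ links. Let $c'(T)$ be the number of these $\pi'$-cycles. There is an absolute constant $C$ such that, for every $u$,
\[ \E\sum_{T\text{ admissible},\ |T|=u}n^{c'(T)}\le C^m(\log n)^{6u/J}\,. \]
\end{theorem}

The dependence on $\Pi$ enters only through the shared information
\[ \Lambda=\Lambda(\pi,\pi')=\sum_{a\in[m]:\ \pi(a)=\pi'(a)}I_a(\pi)\,. \]

\begin{lemma}\label{lem-shearer}
We have $\E e^{\Lambda}\le2^m$.
\end{lemma}
\begin{proof}
Summing over the possible agreement sets $A\subset[m]$, and using $1/|\Pi|=\prod_ap_a(\pi)$, we get
\[ \E e^\Lambda\le\sum_A\sum_{\pi\in\Pi}\P\big(\pi'|_A=\pi|_A\big)\prod_{a\notin A}p_a(\pi)\,. \]
Fix $A$ and $\pi|_A$. Summing the product over the remaining values of $\pi$, from the last coordinate to the first, gives at most $1$. The sum over $\pi|_A$ is then at most $1$.
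\end{proof}

Now fix $\pi,\pi'$ and $u$. Let $\cT$ be the family of sets of $u$ links in which every $\pi$-cycle is heavy and every $\pi'$-cycle has $J$ links. Write $c(T)$ and $c'(T)$ for the numbers of cycles of the two kinds. The next lemma says that each cycle of either kind saves a factor of about $n$ in the number of choices for $T$, except where the saving is paid for by $\Lambda$.

\begin{lemma}\label{lem-encode}
To each $T\in\cT$ one can assign an integer $z(T)\ge0$ with
\begin{equation}\label{eq-z}
c(T)+c'(T)-\frac{u+\Lambda}{\log n}\le z(T)\le\frac{2u}J\,,
\end{equation}
in such a way that at most $25^m(2m)^{u-z}(\log n)^z$ members of $\cT$ have $z(T)=z$.
\end{lemma}
\begin{proof}
We describe $T$ by listing the heads of all but $z(T)$ of its links, and showing how to recover the omitted heads.

Form a bipartite multigraph whose nodes are the $\pi$-cycles and the $\pi'$-cycles of $T$. Each link lying on cycles of both kinds is an edge joining those two cycles. Call a component \emph{sealed} if every link on its cycles lies on cycles of both kinds. We treat the components separately.

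Suppose first that a component with $q$ nodes is not sealed. Take a link that lies on only one of its cycles, and a spanning tree rooted at that cycle. Assign this link to the root, and assign to every other node the tree edge leading to its parent. Omit these $q$ links, and label the tail of each by the kind of cycle to which it is assigned. If the other $J-1$ links of that cycle are known, the omitted head is found by walking backwards from the labelled tail along them. Working from the leaves to the root recovers all $q$ links. The decoder need not know the tree: it repeatedly looks for a labelled tail from which $J-1$ backward steps are possible.

A sealed component has $Jq$ links, and $q$ cycles of each kind, for some $q$. The same procedure, without the link at the root, lets us omit $2q-1$ links. We use it in two cases.
\begin{enumerate}[(i)]
\item The component has more than $\log n$ links. There are at most $u/\log n$ such components.
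\item At most $4q$ of its heads $y$ satisfy $\pi(y)\ne\pi'(y)$. Then one of its $\pi$-cycles has at most four such heads. Being heavy, that cycle contributes at least $\log n$ to $\Lambda$. So there are at most $\Lambda/\log n$ such components.
\end{enumerate}

For any other sealed component we omit $2q$ links in a different way. Let $Y$ be its set of heads, so that $|Y|=Jq\le\log n$. Both $\pi$ and $\pi'$ map $Y$ onto its set of tails. The permutation $\pi^{-1}\pi'$ of $Y$ moves more than $4q$ points, so it has fewer than $|Y|-2q$ orbits. Let each link $(x,y)$ of the component join the orbit of $y$ to the orbit containing $\pi^{-1}(x)$ and $\pi'^{-1}(x)$. This graph on the orbits is connected, because the component is. It has $|Y|$ edges, so we can omit $2q$ links and keep it connected. Give their tails a third label. From any such tail the decoder can reconstruct $Y$, using $\pi$, $\pi'$ and the listed links. The omitted head is then specified by an index of size at most $\log n$.

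The number $z(T)$ of omitted links equals $c(T)+c'(T)$ minus the number of components treated under (i) or (ii). This gives~\eqref{eq-z}, since $c(T),c'(T)\le u/J$. Each of the at most $2m$ tails is absent, is listed, or has one of three labels. So the description has at most $5^{2m}(2m)^{u-z}(\log n)^z$ possible values.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-overlap}}}]
Given $\pi$ and $\pi'$, Lemmas~\ref{lem-routing} and~\ref{lem-encode} bound the expectation by
\[ \sum_{T\in\cT}e^{2u}m^{-u}n^{c(T)+c'(T)}\le e^{3u+\Lambda}\sum_{T\in\cT}m^{-u}n^{z(T)}\le e^{3u+\Lambda}\,25^m2^u\sum_{z\le2u/J}\Big(\frac{n\log n}m\Big)^z. \]
Since $u\le2m$ and $n\log n/m\le\log^3n$, the result follows from Lemma~\ref{lem-shearer}.
\end{proof}

\section{Two-regular subgraphs: framework}\label{sec-framework}

From now on $G$ is the multigraph of the configuration model, obtained from a uniform perfect matching of the $M=\sum_vd_v$ half-edges. Loops and double edges count as cycles. Under~\eqref{eq-deg}, $G$ is simple with probability bounded away from zero~\cite{Ja}, so it suffices to prove our theorems for this multigraph. Note that $3n\le M\le C_0n$, and that H\"older's inequality gives
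\begin{equation}\label{eq-vol}
\vol(U)\le(C_0n)^{1/3}|U|^{2/3}.
\end{equation}
We often use the fact that, for $\eta$ small in terms of $\epsilon$, there are at most $e^{\epsilon n}$ sets of at most $\eta n$ edges.

\subsection{Properties of a typical pairing}
The following is standard; for (i) compare~\cite{BKW}.

\begin{lemma}\label{lem-typical}
There are $\phi,c_0>0$, depending only on $C_0$, such that w.h.p.:
\begin{enumerate}[(i)]
\item at least $\phi\vol(S)$ edges leave each set $S$ with $\vol(S)\le M/2$;
\item at most $n^{2/3}$ vertices lie on cycles of length at most $c_0\log n$;
\item at most $n^{2/3}$ of any given family of disjoint pairs are within distance $c_0\log n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the binary entropy function. For $x\le1$ we have $\sum_Sx^{\vol(S)}\le(1+x^3)^{M/3}$. Taking $x^3=b/(M-b)$ shows that at most $e^{Mh(b/M)/3}$ sets have volume $b\le M/2$. By Stirling's formula, $a$ given half-edges are matched among themselves with probability $O(e^{-Mh(a/M)/2})$. So the expected number of sets of volume $b$ violating (i) is
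\[ O\Big(\exp\Big[bh(\phi)+\tfrac M3h\big(\tfrac bM\big)-\tfrac M2h\big(\tfrac{(1-\phi)b}M\big)\Big]\Big). \]
As $h((1-\phi)x)\ge(1-\phi)h(x)$ and $Mh(b/M)\ge b\log(M/b)$, this is $O((b/M)^{b/10})$ for small $\phi$. The sum over $3\le b\le M/2$ is $o(1)$.

For $r=O(\log n)$, the expected number of $r$-cycles is at most $C_0^r$, and so is the expected number of paths of length $r$ joining one of the given pairs. Markov's inequality gives (ii) and (iii).
\end{proof}

In particular, w.h.p.\ $G$ has $O(n/\log n)$ disjoint cycles, and $O(n/\log n)$ of the given pairs can be joined disjointly.

\subsection{Repairing a system of paths}
Call an edge set of maximum degree at most $2$ a \emph{$2$-matching}, and call its vertices of degree one its \emph{ends}. We combine two known devices: pruning a damaged expander~\cite{Up}, and short augmenting paths in bipartite expanders (see, e.g.,~\cite{LN}).

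\begin{lemma}\label{lem-repair}
For every $\epsilon>0$ there is $\delta>0$ such that w.h.p.\ the following holds. For every set $D$ of at most $\delta n$ edges, every $2$-matching $F$ in $G$ with at most $\delta n$ ends differs in at most $\epsilon n$ edges from a $2$-regular subgraph of $G-D$.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemma~\ref{lem-typical}. Add to $D$ all loops and multiple edges, and all edges at vertices of degree above $\delta^{-1/2}$. By~\eqref{eq-deg} we still have $|D|=O(\delta n)$. Let $Q$ be a maximal set with $\vol(Q)\le M/2$ that is left by at most $\frac\phi2\vol(Q)$ edges of $G-D$. Then $\vol(Q)\le2|D|/\phi=O(\delta n)$. Put $G^*=G-D-Q$, and let $n^*$ be its order.

At least $\frac\phi2\vol(S)$ edges of $G^*$ leave each $S\subset V(G^*)$ with $\vol(S)\le M/2$. If $\vol(S)\le M/2-\vol(Q)$ this follows from the maximality of $Q$. For larger $S$ it follows from Lemma~\ref{lem-typical}(i), as only $O(\delta n)$ edges were lost. Since $G^*$ has maximum degree at most $\delta^{-1/2}$, in $G^*$ we get
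\[ |S\cup N(S)|\ge(1+\phi\sqrt\delta)|S|\qquad\text{whenever }|S|\le n^*/2. \]

Consider the bipartite graph on two copies of $V(G^*)$ in which $x$ is joined to $y$ if $x=y$ or $xy\in E(G^*)$. Orient each path and cycle of $F\cap G^*$, and match each vertex that it does not touch to itself. This gives a matching missing $O(\delta n)$ vertices on each side.

Suppose that a matching misses $p\ge1$ vertices on each side. Grow alternating paths from the missed vertices on the left. Until a missed vertex on the right is reached, or more than $n^*/2$ vertices are reached, the number of vertices reached grows by a factor of $1+\phi\sqrt\delta$ every two steps. The same holds starting from the right. Hence there is an augmenting path of length $O(\delta^{-1/2}\log(en/p))$. Augmenting repeatedly, we obtain a perfect matching after $O(\sqrt\delta\log(1/\delta))n$ changes in total.

This perfect matching is a permutation of $V(G^*)$, and its cycles of length at least $3$ form a $2$-regular subgraph. Each of its $2$-cycles contains a new arc. So the subgraph differs from $F$ in $O(\sqrt\delta\log(1/\delta))n$ edges.
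\end{proof}

Applying the lemma with a smaller $\epsilon$, and bounding the number of preimages, gives the form that we use.

\begin{corollary}\label{cor-count}
For every $\epsilon>0$ there is $\delta>0$ such that w.h.p., for all $r$ and all sets $D$ of at most $\delta n$ edges, the number of $2$-matchings in $G$ with at most $\delta n$ ends and between $r-\delta n$ and $r+\delta n$ edges is at most $e^{\epsilon n}\sum_{|r'-r|\le\epsilon n}Z_{r'}(G-D)$.
\end{corollary}

\subsection{Marked edges and the upper bound}
Fix a small $\gamma>0$ and \emph{mark} each edge independently with probability $\gamma$. Let $W$ be the set of marked edges, $X$ the set of their half-edges, and $H=G-W$. Given $H$ and $X$, the set $W$ is a uniform perfect matching of $X$. W.h.p.\ $\gamma n\le|X|\le2\gamma M$.

\begin{theorem}\label{thm-upper}
Fix $\epsilon>0$ and a family of disjoint pairs of vertices. W.h.p.\ the following holds. If a subgraph $P$ with $r$ edges is a disjoint union of $t$ cycles, or of $t$ paths joining $t$ of the pairs, then
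\[ \sum_{|r'-r|\le\epsilon n}Z_{r'}(G)\ge n^te^{-\epsilon n}. \]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-typical} we may assume that $t\le Kn/\log n$ for a constant $K$. Let $\cA_r$ be the set of $2$-matchings in $H$ with at most $|X|+2Kn/\log n$ ends and between $r-|X|$ and $r$ edges. It is determined by $H$ and $X$.

Suppose that $G$ has a subgraph $P$ violating the claim, and choose one before marking. By Lemma~\ref{lem-typical}, w.h.p.\ the number $t'$ of its components containing a marked edge is $t-o(n/\log n)$. Also $P-W\in\cA_r$. If $\gamma$ is small enough, Corollary~\ref{cor-count} gives
\begin{equation}\label{eq-few}
|\cA_r|\le n^te^{-\epsilon n/2}\le n^{t'}e^{-\epsilon n/3}.
\end{equation}

Now condition on $H$ and $X$, and fix $r,t'$ with $|\cA_r|\le n^{t'}e^{-\epsilon n/3}$. To specify $P$, choose $P-W$, the set $Y\subset X$ of marked half-edges that it uses, and, in the case of paths, the pairs that it joins. There are at most $|\cA_r|2^{|X|}e^{o(n)}$ choices. Add an auxiliary edge for each of these pairs, so that $W$ has to match $Y$ within itself and thereby close $t'$ cycles.

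Build such a matching one edge at a time, always at the first unmatched element of $Y$. At most one choice of partner closes a cycle, so there are at most $2^{|Y|}|X|^{|Y|/2-t'}$ such matchings. Each lies in $W$ with probability at most $(e/|X|)^{|Y|/2}$. Hence $P$ exists with conditional probability at most
\[ |\cA_r|\,e^{O(\gamma n)+o(n)}\,n^{-t'}\le e^{-\epsilon n/4} \]
for small $\gamma$. A union bound over $r$ and $t'$, together with~\eqref{eq-few}, completes the proof.
\end{proof}

\section{Linking and the second moment}\label{sec-link}

An \emph{exploration} reveals the partners of adaptively chosen half-edges, one at a time. It maintains a vertex set $U$ containing both ends of every revealed edge. A half-edge is \emph{free} if its partner is unrevealed. Given the outcome, the free half-edges are matched uniformly. Put
\[ w_0=\lceil(\log n)^{0.3}\rceil,\qquad w=\lceil(\log n)^{0.9}\rceil. \]
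A \emph{handle} is a rooted tree of revealed edges with at most $2w_0$ vertices and at least $w_0/4$ free half-edges. A \emph{connection} between two handles is a path joining their roots whose vertices lie in these handles or outside $U$.

\begin{theorem}\label{thm-link}
For every $\epsilon>0$ and every $\eta>0$ sufficiently small in terms of $\epsilon$, there is $\delta>0$ such that the following holds for all fixed $K,\theta>0$. Suppose that an exploration with $\vol(U)\le\delta n$ produces $t$ pairs of handles, all disjoint, and an integer $k$, where $t\log n/n$ and $k/\log n$ lie in $[1/K,K]$. Then w.h.p., if
\begin{equation}\label{eq-hyp}
Z_r(G)\ge n^te^{\epsilon n}\quad\text{for some }r\in[tk+\eta n,\ tk+2\eta n],
\end{equation}
then all but $\theta t$ of the pairs have disjoint connections with exactly $k$ vertices each.
\end{theorem}

The proof occupies the rest of this section. We may assume that $\theta$ is small, and it suffices to obtain $4\theta$ in place of $\theta$. Take $\eta$ so small that there are at most $e^{\epsilon n/4}$ sets of at most $4\eta n$ edges. Mark each unrevealed edge with probability $\gamma$, and define $W,X,H$ as before. Let $\cF$ be the family of $2$-regular subgraphs of $H-U$ whose order lies in $[tk+\eta n/2,\ tk+3\eta n]$. By Corollary~\ref{cor-count}, we can fix $\gamma$ and $\delta$, depending on $\epsilon$ and $\eta$, so that w.h.p.\ \eqref{eq-hyp} implies
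\begin{equation}\label{eq-F}
|\cF|\ge n^te^{3\epsilon n/4}.
\end{equation}
The marked half-edges of a handle are its \emph{ports}. W.h.p.\ all but $o(t)$ handles have at least $\gamma w_0/16$ ports. We discard the pairs containing the others, and continue to write $t$ for the number of pairs.

Let $B=10C_0/\eta$, let $j\ge60$ be a constant that is large in terms of all those above, and set
\[ m=jt,\qquad \ell=\lceil k/j\rceil+w. \]

\subsection{From subgraphs to permutations}
By a fixed rule, cut each cycle of $F\in\cF$ into disjoint directed paths with $\ell$ vertices, leaving fewer than $\ell$ vertices over. Call these paths the \emph{segments} of $F$. The first $w$ vertices of a segment form its \emph{entry window} and the last $w$ its \emph{exit window}. Number the vertices of each window $0,\ldots,w-1$, starting from the end of the segment. A window is \emph{rich} if the positions carrying a marked half-edge contain a set $A$ with
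\begin{equation}\label{eq-rich}
\sup_{\xi\in\mathbb R}\Big|\sum_{x\in A}e^{ix\xi}-\gamma\sum_{x=0}^{w-1}e^{ix\xi}\Big|\le w^{2/3}.
\end{equation}

\begin{lemma}\label{lem-rich}
W.h.p., at least half of the members of $\cF$ have only $o(m)$ windows that are not rich.
\end{lemma}
\begin{proof}
Fix $G$ and the exploration. When $\cF\neq\emptyset$, choose $F\in\cF$ uniformly. Given $F$, the law of $W$ is the product measure on the unrevealed edges outside $F$, reweighted by $1/|\cF|$. This weight is increasing in $W$. By Harris's inequality, a decreasing event is therefore no more likely than under the product measure.

Every vertex of a window has an unrevealed edge outside $F$, since its degree is at least $3$. Choose one at each vertex. These $w$ edges are distinct unless the window meets a cycle of length at most $w$, which by Lemma~\ref{lem-typical} happens for $o(m)$ windows. A $\gamma$-random set of positions satisfies~\eqref{eq-rich} with probability $1-o(1)$, by Hoeffding's inequality at $w^2$ equally spaced values of $\xi$ in $[0,2\pi]$. Richness is an increasing event, so the expected number of windows of $F$ that are not rich is $o(m)$. Markov's inequality, applied twice, gives the claim.
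\end{proof}

Call a segment \emph{good} if both its windows are rich, it meets no cycle of $H$ of length at most $2\ell$, and $\sum\log d_v\le B\ell$, the sum being over its vertices. We claim that each $F$ supplied by Lemma~\ref{lem-rich} has at least $m$ good segments. Indeed, $F$ has $O(n/\log n)$ cycles, so the cutting wastes $O(n/j)$ vertices. Segments failing the last condition cover at most $C_0n/B=\eta n/10$ vertices. Those failing the other two cover $o(n)$, because $2\ell\le c_0\log n$. Finally $m\ell=tk+o(n)$, which proves the claim.

Keep $m$ good segments of each such $F$. They contain all but $4\eta n$ of its edges. Their windows have $o(n)$ vertices in total, so there are only $e^{o(n)}$ possibilities for the collection of directed entry and exit windows. Fix the most popular collection, and number its entry windows and its exit windows by $[m]$.

The segments of $F$ now define a permutation $\pi$ of $[m]$, taking entry windows to exit windows. This permutation determines the segments: two different good segments with the same end vertices would create a cycle of length at most $2\ell$ meeting both. So, on the event~\eqref{eq-F}, we obtain a set $\Pi$ of permutations with
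\begin{equation}\label{eq-Pi}
|\Pi|\ge n^te^{\epsilon n/3}.
\end{equation}
For each window fix a set $A$ as in~\eqref{eq-rich}, and one marked half-edge at each position in $A$. These are the \emph{ports} of the window.

All of this depends only on the exploration, $H$ and $X$. We condition on these, assuming~\eqref{eq-Pi} and $|X|\asymp n$. The only remaining randomness in $G$ is the uniform perfect matching $W$ of $X$.

\subsection{A random system of connections}
We use the notation of~\S\ref{sec-overlap}. The entry windows are the blocks, and the exit windows are the tails in $[m]$. The two handles of the $i$-th pair are the tail $m+i$ and the head $m+i$. Choose $\pi\in\Pi$ uniformly, and a uniform routing $\tau$ for $\pi$. Each cycle of $\tau$ is a plan for a connection: it leaves one handle, passes through $j$ segments, and enters the other handle.

\begin{lemma}\label{lem-heavy}
With probability at least $1/2$, at least $(1-\theta)t$ cycles of $\tau$ are heavy.
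\end{lemma}
\begin{proof}
Simple random walk follows a given good segment with probability at least $e^{-B\ell}$. Hence $\pi(a)$ takes at most $e^{B\ell}$ values for each $a$, and $\P(I_a>B\ell+x)\le e^{-x}$. Put $\hat I_a=\min\{I_a,B\ell\}$. Then $\E\sum_a(I_a-\hat I_a)\le m=o(n)$. By~\eqref{eq-chain} and~\eqref{eq-Pi}, with probability $1-o(1)$ we have $\sum_a\hat I_a\ge t\log n+\epsilon n/4$.

Given such a $\pi$, the blocks on the cycle through a given terminal form a uniform $j$-subset of $[m]$. The sum of their values $\hat I_a$ has mean at least $(1+\epsilon/(5K))\log n$ and variance at most $jB^2\ell^2=O(j^{-1}\log^2n)$. Any four of them contribute $O(j^{-1}\log n)$. By Chebyshev's inequality the cycle fails to be heavy with probability $O(1/j)$, where the implied constant does not depend on $j$. Markov's inequality finishes the proof.
\end{proof}

Next we choose ports, independently for the cycles of $\tau$. First pick a uniform port in each of the two handles. Suppose that the paths from the roots to these ports have $y$ and $y'$ vertices. Ports at positions $x_1,\ldots,x_{2j}$ in the $2j$ windows give a connection with $k$ vertices precisely when
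\begin{equation}\label{eq-length}
x_1+\cdots+x_{2j}=j\ell-k+y+y'.
\end{equation}
The right-hand side is $jw+o(w)$, so~\eqref{eq-length} has $\Omega(w^{2j-1})$ solutions in $\{0,\ldots,w-1\}^{2j}$. Write the number of solutions among the ports as a Fourier integral, and replace the indicator functions of the sets $A$ by $\gamma\one_{[0,w)}$, one at a time. By~\eqref{eq-rich}, Parseval's identity for two other factors, and the trivial bound $w$ for the rest, the total error is $O(w^{2j-4/3})$. So there are $\Omega(w^{2j-1})$ solutions among the ports too. Pick one uniformly.

For one cycle, the probability of seeing prescribed ports in $u_1$ windows and $u_2$ handles is therefore
\begin{equation}\label{eq-ports}
O(w^{-u_1}w_0^{-u_2})\ \text{ if }u_1<2j,\qquad O(w^{1-u_1}w_0^{-u_2})\ \text{ if }u_1=2j.
\end{equation}

Each link of $\tau$ has now become a pair of ports. Let $S$ be the set of pairs coming from heavy cycles, and condition on the event in Lemma~\ref{lem-heavy}. Then $S$ is a random matching in $X$ with at most $2m$ pairs. If $W$ contains all but $2\theta t$ pairs of some possible value of $S$, then $G$ has $(1-3\theta)t$ disjoint connections with $k$ vertices each, as required.

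\begin{lemma}\label{lem-second}
Let $S'$ be an independent copy of $S$. For large $n$,
\[ \E\Big[|X|^{|S\cap S'|}\one_{\{|S\cap S'|\ge\theta t\}}\Big]\le e^{-m}. \]
\end{lemma}
\begin{proof}
Removing the conditioning in both copies costs a factor of at most $4$. Let $\pi'$ be the permutation underlying $S'$. Consider $u$ pairs of $S$, and let $T\subset\tau$ be the corresponding set of links. They can all belong to $S'$ only if $T$ is admissible.

Every link involves at least one window. Moreover, $T$ involves all $2j$ windows of a cycle in the second routing only if it contains that whole cycle. So by Lemma~\ref{lem-routing} and~\eqref{eq-ports}, given $\pi'$ the $u$ pairs belong to $S'$ with probability at most
\[ \Big(\frac{C_1}{mww_0}\Big)^u(mw)^{c'(T)} \]
for a constant $C_1$. We have $mw\le n$ and $|X|/(mww_0)=O((\log n)^{-0.2})$. Summing over all $T$, and applying Theorem~\ref{thm-overlap} with $6/J\le0.1$, we bound the expectation by
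\[ 4\sum_{u=\lceil\theta t\rceil}^{2m}C_2^m(\log n)^{-0.2u}(\log n)^{0.1u} \]
for a constant $C_2$. Since $t=m/j$, this is $e^{-\Omega(m\log\log n)}$.
\end{proof}

\subsection{From small overlap to existence}
Let $\mu$ be the law of $S$, let $q(S)=\P(S\subset W)$ for a fixed matching $S$, and take $S$ independent of $W$. We plant $S$ as follows. Delete from $W$ all edges meeting the half-edges of $S$, insert $S$, and match the half-edges left over by a uniform matching $D$. Call the result $W^+$.

Given $S$, the construction is invariant under permutations of the half-edges outside $S$. So $W^+$ is uniform among the perfect matchings containing $S$. Also, given $S$ and $W^+$, all edges of $W^+\setminus S$ are equally likely to belong to $D$. As $|D|\le2m$, this probability is $O(m/n)$.

The law of $W^+$ has density
\[ L(W^+)=\sum_{S'\subset W^+}\frac{\mu(S')}{q(S')} \]
with respect to the uniform measure, and hence $\P(L(W^+)<1/n)\le1/n$. Given $W^+$, choose $S^*\subset W^+$ with probability proportional to $\mu(S^*)/q(S^*)$, independently of everything else.

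For fixed matchings $S,S'$ with at most $2m$ pairs each,
\[ \frac{\P(S'\subset W\mid S\subset W)}{q(S')}\le\frac{|X|^{|S'|}}{(|X|-8m)^{|S'\setminus S|}}\le|X|^{|S\cap S'|}e^{O(m^2/n)}. \]
Consequently, by Lemma~\ref{lem-second},
\[ \P\big(|S\cap S^*|\ge\theta t\big)\le\frac1n+n\,e^{O(m^2/n)}\,\E\Big[|X|^{|S\cap S'|}\one_{\{|S\cap S'|\ge\theta t\}}\Big]=o(1). \]
In addition, $\E|S^*\cap D|=O(m^2/n)=o(t)$. Every pair of $S^*$ outside $W$ lies in $S\cup D$. Thus w.h.p.\ $W$ contains all but $2\theta t$ pairs of $S^*$, which is a possible value of $S$. This completes the proof of Theorem~\ref{thm-link}. \qed

\medskip
When lengths do not matter, we need only know $Z(G)$.

\begin{corollary}\label{cor-link}
For every $\epsilon>0$ there is $\delta>0$ such that the following holds for all fixed $\theta>0$. Suppose that an exploration with $\vol(U)\le\delta n$ produces $t\asymp n/\log n$ pairs of handles, all disjoint. Then w.h.p., if $Z(G)\ge n^te^{\epsilon n}$, all but $\theta t$ of the pairs have disjoint connections.
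\end{corollary}
\begin{proof}
For some $r$ we have $Z_r(G)\ge n^te^{\epsilon n/2}$, and this forces $r>4\eta n$ if $\eta$ is small. Hence $r\in[tk+\eta n,tk+2\eta n]$ for one of the boundedly many values $k=\lfloor i\eta n/(2t)\rfloor$, $1\le i\le2/\eta$. Apply Theorem~\ref{thm-link}, with $\epsilon/2$, to each of them.
\end{proof}

\section{Cycles and paths via Theorem~\ref{thm-link}}\label{sec-cycles}

Handles are produced by the following procedure. To \emph{grow} a tree in $U$, start with $g$ of its free half-edges declared active. In each step reveal the partner of an active half-edge. If the partner is at a vertex outside $U$, add that vertex to the tree and to $U$, and declare its other half-edges active. A half-edge stops being active when it ceases to be free. A growth of $h$ steps \emph{succeeds} if it never runs out of active half-edges and ends with at least $h/2$ of them.

\begin{lemma}\label{lem-grow}
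If $\vol(U)\le\lambda n$ throughout, where $\lambda\le10^{-4}$, then the growth fails with probability at most $\lambda^{g/3}+2^{-h}$.
\end{lemma}
\begin{proof}
Each step lands in $U$ with conditional probability at most $\lambda$. So the number of active half-edges dominates a walk started at $g$ whose steps $\zeta$ equal $-2$ with probability $\lambda$ and $1$ otherwise. Since $\E\lambda^{\zeta/3}\le2\lambda^{1/3}\le1$, the walk ever reaches $0$ or below with probability at most $\lambda^{g/3}$. It gains less than $h/2$ in $h$ steps with probability at most $(2\lambda^{1/6})^h\le2^{-h}$.
\end{proof}

Let $t\asymp n/\log n$, place $2t$ roots in $U$, and grow a tree from each in turn for $w_0$ steps, with $g=2$. By~\eqref{eq-vol}, $\vol(U)=o(n)$ throughout. There are $o(n)$ steps in all, so any given half-edge is revealed as a partner with probability $o(1)$. Hence w.h.p.\ all but $o(t)$ of the roots acquire handles.

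The roots may be prescribed vertices. They may also be the ends of edges: reveal one half-edge at each of $t$ given vertices, all but $o(t)$ of which lead to new vertices. In that case a connection with $k$ vertices yields a $k$-cycle.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-main}(a),(b),(d)}}]
Clearly $\log Z(G)=O(n)$. By~\eqref{eq-vol}, deleting any $cn$ vertices leaves more than $n$ edges if $c$ is small. So $G$ has $\Omega(n/\log n)$ disjoint cycles, by the Erd\H{o}s--P\'osa theorem. Theorem~\ref{thm-upper} now gives $t^*\asymp n/\log n$, as well as the upper bounds in (a) and (b).

For the lower bounds, fix $\epsilon'>0$. Apply Corollary~\ref{cor-link}, with the handles just constructed, for each of the boundedly many numbers of pairs of the form $\lfloor i\epsilon'n/\log n\rfloor$ up to $C_0n/\log n$. In (b) we use only those numbers that are at most $t$. As $\epsilon'$ and $\theta$ are arbitrary, (a) and (b) follow.

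For (d), a cubic graph on $2t$ vertices is a minor of $G$ only if $G$ contains a subdivision of it, and the subdivision determines its isomorphism type. There are $t^{3t}e^{O(t)}$ labelled cubic graphs on $2t$ vertices, and each type has at most $(2t)!$ labellings. So the fraction in question is at most $t^{-t}e^{O(t)}$ times the number of such subdivisions in $G$.

If $t\ge2C_0n/\log n$, the trivial bound $2^M$ on this number suffices. Otherwise $t^t=n^te^{-o(n)}$. Deleting one edge at each branch vertex leaves a $2$-matching with $o(n)$ ends. By Corollary~\ref{cor-count}, there are therefore at most $Z(G)e^{o(n)}$ subdivisions, and the fraction is at most $n^{t^*-t}e^{o(n)}=e^{-\Omega(n)}$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-k}}}]
Part (b) follows from Theorem~\ref{thm-upper}. For (a), take $\eta\le\epsilon/4$ small. The hypothesis implies $r>4\eta n$ and $r/k\le C_0n/\log n$, so we may assume that $k\asymp\log n$. Apply Theorem~\ref{thm-link}, with $\theta=\epsilon/4$, to handles rooted at the ends of $\lfloor i\eta n/(2k)\rfloor$ edges, for each $1\le i\le2/\eta$. For one such $i$, the number $t$ of pairs obtained satisfies $tk+\eta n\le r\le tk+2\eta n$. Then $t\le r/k$, so~\eqref{eq-hyp} holds, and we get $(1-\theta)t\ge(r-\epsilon n)/k$ disjoint $k$-cycles.
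\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary~\ref{cor-reg}}}]
Uniformly in $r$,
\[ \E Z_r=\binom nr\binom d2^r\frac{(2r-1)!!\,(dn-2r-1)!!}{(dn-1)!!}=e^{ns_d(r/n)+o(n)}, \]
so w.h.p.\ $Z_r\le e^{ns_d(r/n)+o(n)}$ for all $r$. The expected number of $r$-cycles has the same exponent. Garmo~\cite{Ga} proved that, for fixed $0<\alpha<1$, the number of cycles of length $\lfloor\alpha n\rfloor$ divided by its mean converges in distribution to a positive random variable. Hence w.h.p.\ $Z_{\lfloor\alpha n\rfloor}\ge e^{ns_d(\alpha)-o(n)}$.

The function $s_d$ is strictly concave and vanishes at $0$. Its maximum is at $\alpha=d/(d+1)$, and equals $\log(d+1)-\frac d2\log\frac{d+1}{d-1}$. This gives $t^*$. Since $s_d(\alpha)/\alpha$ is strictly decreasing, the second assertion follows from Theorem~\ref{thm-k}.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary~\ref{cor-irr}}}]
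A $2$-matching has at most $n$ edges, so $f(\lambda)-\log\lambda$ is nonincreasing. Let $Y_\delta$ count the $2$-matchings with at least $(1-\delta)n$ edges. These have at most $2\delta n$ ends. For $\lambda\ge1$,
\[ \lambda^{-\delta n}Y_\delta\le\sum_F\lambda^{|F|-n}\le Y_\delta+2^M\lambda^{-\delta n}. \]
If $\kappa s>1$, taking $\lambda$ large shows that w.h.p.\ $Y_\delta\ge e^{sn-o(n)}$ for each fixed $\delta$. By Corollary~\ref{cor-count}, for any $\epsilon>0$ there is then some $r\ge(1-\epsilon)n$ with $Z_r\ge e^{(s-\epsilon)n}$, and Theorem~\ref{thm-k}(a) applies.

If $\kappa s<1$, choose first $\lambda$ large and then $\delta$ small. We get $\epsilon>0$ such that w.h.p.\ $Z_r\le Y_\delta\le e^{(1/\kappa-\epsilon)n}$ for all $r\ge(1-\delta)n$. Now Theorem~\ref{thm-k}(b) applies.
\end{proof}

\section{Minors via linking}\label{sec-minors}

To build a minor we must supply all the connections, and not just most of them. The last few are routed through a small expander, using the method of Friedman and Pippenger~\cite{FP} in the form given by Montgomery~\cite[\S3]{Mo}.

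A graph $\cX$ is \emph{$b$-joined} if there is an edge between any two disjoint sets of $b$ vertices. Call a subgraph $S\subset\cX$ \emph{extendable} if it has maximum degree at most $8$ and
\[ |N(A)\setminus V(S)|\ge7|A|-\sum_{x\in A\cap V(S)}(\deg_S(x)-1)\qquad\text{whenever }1\le|A|\le2b. \]
This is $(8,b)$-extendability in~\cite{Mo}, where the following are proved for $b$-joined $\cX$.
\begin{enumerate}[(i)]
\item If some single vertex is extendable, then every tree with maximum degree at most $4$ and at most $|\cX|-20b$ vertices has an extendable copy.
\item If $S$ is extendable and $|S|\le|\cX|-80b$, then any two vertices of degree at most $4$ in $S$ are joined by a path $P$ of length $2\lceil\log_7(2b)\rceil+1$, with interior outside $S$, such that $S\cup P$ is extendable.
\end{enumerate}

\begin{lemma}\label{lem-FP}
Let $\cX$ be a $b$-joined graph with $900b\le|\cX|\le n$, where $n$ is large. Every tree with maximum degree at most $3$ and at most $|\cX|/4$ vertices has a copy in $\cX$ with the following property. Any family of at most $|\cX|/(8\log n)$ disjoint pairs of its leaves can be joined by disjoint paths whose interiors avoid the copy.
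\end{lemma}
\begin{proof}
Let $Q$ be a largest set with $|Q|\le3b$ and $|N(Q)\setminus Q|\le10|Q|$. Since $\cX$ is $b$-joined, $|Q|<b$. By maximality, every nonempty set $A$ of at most $2b$ vertices in $\cX-Q$ has more than $10|A|$ neighbours there. So a single vertex is extendable in $\cX-Q$. Apply (i), and then (ii) once for each pair. Each path has length at most $2\log n$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-main}(c)}}]
Since $t^*\asymp n/\log n$, it suffices to show, for each fixed $\epsilon>0$, that w.h.p.\ $\Gamma$ is a minor of $G$ if $Z(G)\ge n^te^{2\epsilon n}$. We may assume that $t\le C_0n/\log n$. After adding $\lfloor\epsilon n/\log n\rfloor$ disjoint triangles to $\Gamma$, we have $t\asymp n/\log n$, and the hypothesis becomes $Z(G)\ge n^te^{\epsilon n}$.

Join the components of $\Gamma$ by bridges and take a spanning tree. Replace each of the other $t$ edges by a pair of pendant leaves, one at each end, and split the vertices of degree above $3$. We obtain a tree $\Gamma_0$ with maximum degree at most $3$, at most $2\delta n+o(n)$ vertices, and $t$ special pairs of leaves. Joining these pairs gives a graph with a $\Gamma$ minor.

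Choose a small constant $\lambda_0$, then a large constant $R$ divisible by $16$, and then $\delta$ and $\theta$ much smaller than $\lambda_0/R$, with $\theta\ge4e^{-R/6}$. Put $n'=\lfloor\lambda_0n/R\rfloor$. The exploration below has $|U|=O(\lambda_0n)$. So by~\eqref{eq-vol} we may assume that $\vol(U)\le\lambda n$, where $\lambda\le10^{-4}$ is also smaller than the constant supplied by Corollary~\ref{cor-link}.

First grow $2n'$ trees in turn from new roots, each for $R$ steps with $g=3$. By Lemma~\ref{lem-grow}, each succeeds with conditional probability at least $0.99$. W.h.p.\ at most $4\lambda n'R$ steps land in $U$. So w.h.p.\ $n'$ of the trees end up with at least $R/4$ free half-edges each. In each of these trees colour $R/8$ free half-edges blue and another $R/8$ red.

Next reveal the partners of all blue half-edges, and let $b=\lceil n'/2000\rceil$. Two given disjoint families of $b$ trees have no blue edge between them with probability at most
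\[ \Big(1-\frac{bR}{8M}\Big)^{bR/16}\le e^{-c\lambda_0Rn'}, \]
where $c>0$ depends only on $C_0$. For large $R$ this beats the $4^{n'}$ choices of families. Moreover, w.h.p.\ only $O(\lambda_0n'R)$ red half-edges are hit, so at least $n'/2$ trees retain $R/16$ free red half-edges. Contracting these trees gives a $b$-joined graph $\cX$ with $|\cX|\ge n'/2\ge900b$. Fix a copy of $\Gamma_0$ in $\cX$ as in Lemma~\ref{lem-FP}.

Now grow each of the $2t$ trees representing special leaves for another $w_0$ steps, starting from its free red half-edges. These $o(n)$ steps hit any given half-edge with probability $o(1)$. By Lemma~\ref{lem-grow}, a growth with $g=R/16$ fails with conditional probability at most $\lambda^{R/48}+o(1)\le e^{-R/6}$. So w.h.p.\ all but $\theta t$ of the special pairs become pairs of handles.

By Corollary~\ref{cor-link}, w.h.p.\ all but a further $\theta t$ of the pairs have disjoint connections. These avoid all the other trees, which lie in $U$. Since $2\theta t\le|\cX|/(8\log n)$, Lemma~\ref{lem-FP} joins the remaining pairs within $\cX$. Hence $\Gamma$ is a minor of $G$.
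\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary~\ref{cor-gnp}}}]
Given its vertex set and degrees, the $2$-core of $\cG(n,c/n)$ is a uniform graph with those degrees. W.h.p.\ the sum of their cubes is $O(n)$, and $\Theta(n)$ of them are at least $3$ (see, e.g.,~\cite{JLR}). Generate the $2$-core from the configuration model, which is simple with probability bounded away from zero. Suppressing the vertices of degree $2$ gives a configuration multigraph on $\Theta(n)$ vertices satisfying~\eqref{eq-deg}, together with w.h.p.\ at most $\log n$ isolated cycles.

Passing to this multigraph changes $\log Z$ and the maximum number of disjoint cycles by $O(\log n)$, and so changes $t^*$ by a factor of $1+o(1)$. Its minors are minors of $G$, and every cubic minor of $G$ is a minor of it. Our proofs were given for the multigraph, so the result follows.
\end{proof}

\begin{thebibliography}{99}\small

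\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{An} M.~Anastos, \emph{Packing Hamilton cycles in cores of random graphs}, arXiv:2107.03527.

\bibitem{AF} M.~Anastos and A.~Frieze, \emph{Hamilton cycles in random graphs with minimum degree at least 3: an improved analysis}, Random Structures Algorithms \textbf{57} (2020), 865--878.

\bibitem{BKW} I.~Benjamini, G.~Kozma and N.~Wormald, \emph{The mixing time of the giant component of a random graph}, Random Structures Algorithms \textbf{45} (2014), 383--407.

\bibitem{BFSU} A.~Broder, A.~Frieze, S.~Suen and E.~Upfal, \emph{An efficient algorithm for the vertex-disjoint paths problem in random graphs}, Proc. 7th SODA (1996), 261--268.

\bibitem{CGFS} F.~Chung, R.~Graham, P.~Frankl and J.~Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

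\bibitem{CN} J.~Chuzhoy and R.~Nimavat, \emph{Large minors in expanders}, arXiv:1901.09349.

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa, \emph{On independent circuits contained in a graph}, Canad. J. Math. \textbf{17} (1965), 347--352.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

\bibitem{FP} J.~Friedman and N.~Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987), 71--76.

\bibitem{FZ} A.~Frieze and L.~Zhao, \emph{Optimal construction of edge-disjoint paths in random regular graphs}, Combin. Probab. Comput. \textbf{9} (2000), 241--263.

\bibitem{Ga} H.~Garmo, \emph{The asymptotic distribution of long cycles in random regular graphs}, Random Structures Algorithms \textbf{15} (1999), 43--92.

\bibitem{Ja} S.~Janson, \emph{The probability that a random multigraph is simple}, Combin. Probab. Comput. \textbf{18} (2009), 205--225.

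\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Jo} T.~Johansson, \emph{A condition for Hamiltonicity in sparse random graphs with a fixed degree sequence}, arXiv:2001.05258.

\bibitem{KLW} J.~Kahn, E.~Lubetzky and N.~Wormald, \emph{Cycle factors and renewal theory}, Comm. Pure Appl. Math. \textbf{70} (2017), 289--339.

\bibitem{KR} J.~Kleinberg and R.~Rubinfeld, \emph{Short paths in expander graphs}, Proc. 37th FOCS (1996), 86--95.

\bibitem{Kr} M.~Krivelevich, \emph{Expanders -- how to find them, and what to find in them}, Surveys in Combinatorics 2019, 115--142.

\bibitem{LN} R.~Lyons and F.~Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. \textbf{32} (2011), 1115--1125.

\bibitem{MM} E.~Marinari and R.~Monasson, \emph{Circuits in random graphs: from local trees to global loops}, J. Stat. Mech. (2004), P09004.

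\bibitem{Mo} R.~Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.

\bibitem{PU} D.~Peleg and E.~Upfal, \emph{Constructing disjoint paths on expander graphs}, Combinatorica \textbf{9} (1989), 289--313.

\bibitem{RW} R.~Robinson and N.~Wormald, \emph{Almost all cubic graphs are Hamiltonian}, Random Structures Algorithms \textbf{3} (1992), 117--125.

\bibitem{Sa} J.~Salez, \emph{The cavity method for counting spanning subgraphs subject to local constraints}, arXiv:1103.3281.

\bibitem{Up} E.~Upfal, \emph{Tolerating a linear number of faults in networks of bounded degree}, Inform. and Comput. \textbf{115} (1994), 312--320.

\end{thebibliography}
\end{document}
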